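# MINIMAL ESCAPE VELOCITIES FROM A DIFFERENTIAL INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the minimal velocity theorem of Hunziker, Sigal and Soffer [HSS]. Let $H$ and $A$ be selfadjoint operators satisfying Mourre's inequality $i[H,A]\ge\theta>0$ on an energy interval, with $n\ge2$ bounded commutators. Then an orbit which starts in $A\ge a$ and is cut off to this interval lies in $A\ge a+\vartheta t$ for any $\vartheta<\theta$, up to an error of order $t^{1-n}$. The proof consists of one positivity estimate and one integration over a deformation parameter. It needs no propagation observable, no expansion of commutators with functions of $A$, and no bootstrap. The exponent $n-1$ is the endpoint excluded in [HSS], and it is optimal. For Schrödinger operators we obtain escape from the ball $|x|\le vt$, $v<\sqrt\theta$, at the same rate.

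## 1. INTRODUCTION

The problem comes from the Schrödinger equation

$$i\partial_t\psi_t=H\psi_t,\qquad H=\tfrac12p^2+V(x)\quad\text{on } L^2(\mathbb R^d).\tag{1.1}$$

Here $V$ is real, and we assume that $H$ is selfadjoint (as an operator or form sum) with $p^2\le \mathrm{const}\,(H+c)$. One expects a scattering state with energy away from thresholds to leave the origin at a positive speed. This motion is measured by the dilation generator

$$A=\tfrac12(p\cdot x+x\cdot p)=i[H,\tfrac12x^2].\tag{1.2}$$

Suppose that Mourre's inequality [Mou1]

$$E_\Delta\, i[H,A]\,E_\Delta\ \ge\ \theta E_\Delta\qquad(\theta>0)\tag{1.3}$$

holds in form sense, where $E_\Delta$ is the spectral projection of $H$ for an open interval $\Delta$. For orbits in $\operatorname{Ran}E_\Delta$, the mean values of $A$ and $x^2$ then grow at least like $\theta t$ and $\theta t^2$. A minimal velocity estimate says that almost all of the state moves this fast.

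The estimate for $A$ holds for an abstract pair $(H,A)$ of selfadjoint operators on a Hilbert space $\mathcal H$. We write $ad_A(T)=[T,A]$, understood as a form on $D(A)$. Let $C^n(A)$ be the set of bounded operators $T$ for which $ad_A^k(T)$ is bounded for $k=1,\dots,n$, and put

$$\|T\|_n=\sum_{k=0}^n\|ad_A^k(T)\|.$$

The characteristic function of $\mathbb R^\pm$ is denoted by $\chi^\pm$.

**Theorem 1.1.** *Let $n\ge2$. Assume that $f(H)\in C^n(A)$ for all $f\in C_0^\infty(\mathbb R)$, and that (1.3) holds. Then for $g\in C_0^\infty(\Delta)$ and $0<\vartheta<\theta$,*

$$\|\chi^-(A-a-\vartheta t)\,e^{-iHt}g(H)\,\chi^+(A-a)\|\le \mathrm{const}\,(1+t)^{1-n},\tag{1.4}$$

*uniformly in $t\ge0$ and $a\in\mathbb R$.*

This contains Theorem 1.1 of [HSS], where the same hypotheses give the bound $t^{-m}$ for $m<n-1$.

**Remarks**

*The Mourre inequality.* As in [HSS], we use (1.3) only in the following bounded form. Let $h\in C_0^\infty(\Delta)$ and $b\in C_0^\infty(\mathbb R)$ be real, with $b=1$ on $\operatorname{supp}h$. Then

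$$h(H)\,i[Hb(H),A]\,h(H)\ \ge\ \theta\,h(H)^2.\tag{1.5}$$

Indeed, for $\psi\in D(A)$ the vector $h(H)\psi$ lies in $D(A)\cap D(H)\cap\operatorname{Ran}E_\Delta$ (see section 3), and $H$ and $Hb(H)$ agree on it.

*The method.* Formally, $e^{-\varepsilon A}(iH)e^{\varepsilon A}=iH+\varepsilon\, i[H,A]+O(\varepsilon^2)$. A positive commutator therefore makes the conjugated evolution decay like $e^{-\theta\varepsilon t}$. There are two obstacles: the commutator is positive only on $\Delta$, and the conjugated operator need not exist. We remove the first by damping the energies outside $\operatorname{supp}g$, which does not change $e^{-iHt}g(H)$. We remove the second by using a Taylor polynomial in $\varepsilon$. The resulting error is bounded by

$$t\int_0^\infty\varepsilon^{n-1}e^{-c\varepsilon t}\,d\varepsilon=\mathrm{const}\;t^{1-n}.$$

*The exponent.* For every $n\ge2$ there is a pair $(H,A)$ satisfying the hypotheses for which (1.4) fails with any faster power of $t$. An example is given at the end of section 2.

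For the Schrödinger equation we recover Theorem 1.2 of [HSS], again with the endpoint exponent.

**Theorem 1.2.** *Let the operators (1.1) and (1.2) satisfy the hypotheses of Theorem 1.1. Then for $g\in C_0^\infty(\Delta)$, $0<\vartheta<\theta$ and each $a\in\mathbb R$,*

$$\|\chi^-(x^2-2at-\vartheta t^2)\,e^{-iHt}g(H)\,\chi^+(A-a)\|\le \mathrm{const}\,(1+t)^{1-n}\qquad(t\ge0).\tag{1.6}$$

Both theorems are proved in section 2. The only facts about commutators that enter are the product rule and Duhamel's formula, which are checked in section 3.

We end with notes on earlier work and on the ideas we borrow. Minimal velocity estimates are due to Sigal and Soffer [SiSo]. They were developed in [Ski] and [HSS], and under weak regularity assumptions in [Ric]. The proof in [HSS] expands $i[H,f(A/s)]$ in multiple commutators, with a remainder bound from the Helffer–Sjöstrand calculus. It then symmetrizes the leading term, commutes it with energy cutoffs, and raises the decay exponent by induction. Propagation observables of this kind remain the tool in current use; see for instance [IsMe], which relies on [Ski].

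Our argument is a time-dependent version of Mourre's differential inequality [Mou1]. The truncated series (2.1), and the insertion of $e^{\pm\varepsilon A}$ next to spectral projections of $A$, come from the resolvent estimates of Mourre [Mou2] and of Jensen, Mourre and Perry [JMP]. In that theory one first proves smoothness of the boundary values of the resolvent, and then deduces time decay with fixed cutoffs in $A$. See [Jen], the optimal results in [BGS], and the recent paper [Kru].

Exponential conjugation goes back to Combes and Thomas [CoTh]. The closest time-dependent work known to us is that of Sigal and Wu [SiWu]. They prove *maximal* velocity bounds by deforming the propagator, with exponential tails for analytic deformations and, in an appendix, power tails for differentiable ones. What we add is the combination of such a deformation with damping in energy, itself a familiar device. This turns the *local* inequality (1.3) into a norm bound on a semigroup, from which the moving cutoff in (1.4) can be read off. The observable used for Theorem 1.2 is that of [HSS].

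## 2. PROOFS

For $T\in C^n(A)$ and $0\le\varepsilon\le1$ we set

$$T_\varepsilon=\sum_{k=0}^{n-1}\frac{\varepsilon^k}{k!}\,ad_A^k(T),\qquad D=\partial_\varepsilon-ad_A .\tag{2.1}$$

Clearly $\|T_\varepsilon\|\le\|T\|_n$. The sum for $DT_\varepsilon$ telescopes:

$$DT_\varepsilon=-\frac{\varepsilon^{n-1}}{(n-1)!}\,ad_A^n(T).\tag{2.2}$$

Mourre's inequality enters only through the following lemma.

**Lemma 2.1.** *Let $H$, $A$ and $g$ be as in Theorem 1.1, and let $0<\sigma<\theta$. There exist $Z\in C^n(A)$ and $0<\delta\le1$ such that, for $t\ge0$ and $0\le\varepsilon\le\delta$,*

$$e^{-iHt}g(H)=e^{-tZ}g(H),\qquad \|e^{-tZ_\varepsilon}\|\le e^{-\sigma\varepsilon t}.\tag{2.3}$$

**Proof.** Choose $h$ and $b$ as in (1.5), with $0\le h\le1$ and $h=1$ on $\operatorname{supp}g$. Put

$$Q=1-h(H),\qquad Z=Q+iHb(H),\qquad B=i[Hb(H),A]-\theta .$$

Then $Z\in C^n(A)$. The first part of (2.3) holds because $1-h(\lambda)+i\lambda b(\lambda)=i\lambda$ on $\operatorname{supp}g$.

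Let $\|\psi\|=1$ and $q=\|Q\psi\|$. Since $Q\ge Q^2$, we have $(\psi,Q\psi)\ge q^2$. In the identity

$$B=h(H)Bh(H)+QB+h(H)BQ$$

the first term is nonnegative by (1.5), so $(\psi,B\psi)\ge-2\|B\|q$. As $[Q,A]$ is antisymmetric, the real part of $Z+\varepsilon[Z,A]$ is $Q+\varepsilon B+\varepsilon\theta$. Hence

$$\operatorname{Re}(\psi,Z_\varepsilon\psi)\ \ge\ q^2-2\varepsilon\|B\|q+\varepsilon\theta-\varepsilon^2\|Z\|_n\ \ge\ \varepsilon\theta-\varepsilon^2\bigl(\|B\|^2+\|Z\|_n\bigr).$$

For small $\delta$ and $0\le\varepsilon\le\delta$ this is at least $\sigma\varepsilon$. Thus $\partial_t\|e^{-tZ_\varepsilon}\psi\|^2\le-2\sigma\varepsilon\|e^{-tZ_\varepsilon}\psi\|^2$, which gives the second part of (2.3). $\square$

**Proof of Theorem 1.1.** With Theorem 1.2 in view, we allow an extra factor $S\in C^n(A)$. We show that for $0<\sigma<\theta$,

$$\|\chi^-(A-a-\sigma t+r)\,S\,e^{-iHt}g(H)\,\chi^+(A-a)\|\le \mathrm{const}\,\|S\|_n\,(1+t)\,r^{-n},\tag{2.4}$$

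uniformly in $S$, $t\ge0$, $r>0$ and $a\in\mathbb R$. Taking $S=1$, $\sigma>\vartheta$ and $r=(\sigma-\vartheta)t$ gives (1.4) for $t\ge1$. For $t\le1$ the bound (1.4) is trivial.

With $Z$ and $\delta$ from Lemma 2.1, define

$$X(\varepsilon)=S_\varepsilon\,e^{-tZ_\varepsilon}\,g(H)_\varepsilon\qquad(0\le\varepsilon\le\delta),$$

so that $X(0)=Se^{-iHt}g(H)$. The operation $D$ obeys the product rule and Duhamel's formula (section 3):

$$De^{-tZ_\varepsilon}=-\int_0^te^{-(t-s)Z_\varepsilon}(DZ_\varepsilon)\,e^{-sZ_\varepsilon}\,ds .$$

By (2.2) and (2.3), therefore,

$$\begin{aligned}\|X(\varepsilon)\|&\le \mathrm{const}\,\|S\|_n\,e^{-\sigma\varepsilon t},\\ \|DX(\varepsilon)\|&\le \mathrm{const}\,\|S\|_n\,(1+t)\,\varepsilon^{n-1}e^{-\sigma\varepsilon t}.\end{aligned}\tag{2.5}$$

Take unit vectors $\varphi\in\operatorname{Ran}\chi^-(A-a-\sigma t+r)$ and $\psi\in\operatorname{Ran}\chi^+(A-a)$. By density we may assume that both have compact spectral support with respect to $A$. Then

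$$\Phi(\varepsilon)=\bigl(e^{\varepsilon A}\varphi,\,X(\varepsilon)\,e^{-\varepsilon A}\psi\bigr)$$

is differentiable, with

$$\Phi'(\varepsilon)=\bigl(e^{\varepsilon A}\varphi,\,(DX)(\varepsilon)\,e^{-\varepsilon A}\psi\bigr).$$

The spectral theorem gives $\|e^{\varepsilon A}\varphi\|\,\|e^{-\varepsilon A}\psi\|\le e^{\varepsilon(\sigma t-r)}$. Combining this with (2.5),

$$\begin{aligned}|\Phi(0)|&\le|\Phi(\delta)|+\int_0^\delta|\Phi'(\varepsilon)|\,d\varepsilon\\ &\le \mathrm{const}\,\|S\|_n\Bigl(e^{-\delta r}+(1+t)\int_0^\infty\varepsilon^{n-1}e^{-\varepsilon r}\,d\varepsilon\Bigr)\\ &\le \mathrm{const}\,\|S\|_n\,(1+t)\,r^{-n}.\end{aligned}$$

Since $\Phi(0)=(\varphi,Se^{-iHt}g(H)\psi)$, this is (2.4). $\square$

**Proof of Theorem 1.2.** Fix $a$ and numbers $\vartheta<v^2<\kappa<\sigma<\theta$, with $v>0$. Let

$$\psi_t=e^{-iHt}g(H)\chi^+(A-a)\varphi,\qquad\|\varphi\|=1.$$

For large $s$ we have $2as+\vartheta s^2<v^2s^2$. It is therefore enough to show that, for large $s$ and uniformly in $\varphi$,

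$$\int_{|x|\le vs}|\psi_s(x)|^2\,dx\le \mathrm{const}\;s^{2-2n}.\tag{2.6}$$

Choose a real $u\in C_0^\infty((v^2-\kappa,0))$ with $\int u^2=1$, and let $f(y)=\int_y^\infty u^2$. For $0\le t\le s$ consider the multiplication operators

$$w_t=f\Bigl(\frac{x^2-\kappa t^2}{s^2}\Bigr),\qquad u_t=u\Bigl(\frac{x^2-\kappa t^2}{s^2}\Bigr).$$

We have $w_s\ge0$, and $w_s=1$ for $|x|\le vs$. Both $w_t$ and $u_t$ vanish identically for $t\le\alpha s$, with some $\alpha\in(0,1)$ independent of $s$. Moreover, $u_t$ is a fixed smooth function of $(x/s,t/s)$ supported in $|x/s|\le\sqrt\kappa$, and $ad_A^k(u_t)=(ix\cdot\nabla)^ku_t$. So $\|u_t\|_n$ is bounded uniformly in $s$ and $t$.

Since $\psi_t\in D(H)\subset H^1(\mathbb R^d)$ and $V$ is real,

$$\begin{aligned}\partial_t(\psi_t,w_t\psi_t)&=(\psi_t,(\partial_tw_t)\psi_t)+\operatorname{Re}\,((\nabla w_t)\psi_t,\,p\psi_t)\\ &=2s^{-2}\bigl(u_t\psi_t,\,(\kappa t-A)\,u_t\psi_t\bigr)\\ &\le 2s^{-2}\int_0^\infty\|\chi^-(A-\kappa t+\rho)\,u_t\psi_t\|^2\,d\rho .\end{aligned}$$

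The second line uses $\nabla w_t=-2s^{-2}xu_t^2$ and the fact that $((xu_t)\psi_t,[p,u_t]\psi_t)$ is imaginary. The third line is the spectral theorem.

Now apply (2.4) with $S=u_t$ and $r=\rho+a+(\sigma-\kappa)t$. For $\alpha s\le t\le s$ and large $s$ we have $r\ge\rho+cs$ with $c>0$. Hence

$$\partial_t(\psi_t,w_t\psi_t)\le \mathrm{const}\int_0^\infty(\rho+cs)^{-2n}\,d\rho\le\mathrm{const}\;s^{1-2n}.$$

Integration over $\alpha s\le t\le s$ proves (2.6). $\square$

**Optimality of the exponent in (1.4).** Consider the lacunary series

$$\mu(\lambda)=1+\sum_{j\ge1}c_j\cos(2^j\lambda),\qquad c_j=\tfrac12\,j^{-2}\,2^{-j(n-1)}.$$

It is of class $C^{n-1}$, with $\frac12\le\mu\le\frac32$. Let $\omega\in C^n(\mathbb R)$ be the inverse of the function $\lambda\mapsto\int_0^\lambda\mu$. On $L^2(\mathbb R,dk)$ take $H=\omega(k)$ and $A=i\,d/dk$. Then $f(H)\in C^n(A)$ for $f\in C_0^\infty(\mathbb R)$, and $i[H,A]=\omega'\ge\frac23$. So the hypotheses of Theorem 1.1 hold on any interval $\Delta$.

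Choose $g\in C_0^\infty(\Delta)$ with $\int g=1$, and $\varphi\in C_0^\infty(\mathbb R)$ with $\varphi=1$ on $\operatorname{supp}(g\circ\omega)$. At $t=2^j$ we find, for every $N$,

$$(\varphi,e^{-iHt}g(H)\varphi)=\int e^{-i\lambda t}g(\lambda)\mu(\lambda)\,d\lambda=\tfrac12c_j+O(t^{-N}),\tag{2.7}$$

because all other frequencies of $\mu$ are at distance at least $t/2$ from $t$.

Suppose that (1.4) held with $t^{-m}$ on the right, and take $a=-\vartheta t/2$. Since $\varphi$ lies in the domain of every power of $A$, each of the two projections changes $\varphi$ only by $O(t^{-N})$. So (2.7) would be $O(t^{-m})$. But $c_j=\mathrm{const}\;t^{1-n}(\log t)^{-2}$, which forces $m\le n-1$. $\square$

## 3. COMMUTATOR RULES

Here we verify the standard rules used above (see also [ABG]). The statement $T\in C^1(A)$ means that there is a bounded operator $[T,A]$ with

$$(\varphi,[T,A]\psi)=(\varphi,TA\psi)-(A\varphi,T\psi)\qquad(\varphi,\psi\in D(A)).\tag{3.1}$$

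As $A$ is selfadjoint, (3.1) shows that $T$ maps $D(A)$ into itself and that $AT\psi=TA\psi-[T,A]\psi$. Consequently $C^1(A)$ is an algebra, and

$$[ST,A]=[S,A]\,T+S\,[T,A].\tag{3.2}$$

Equation (3.1) is also preserved when $T$ and $[T,A]$ both converge in norm.

Now let $Y$ be a polynomial in $\varepsilon$ with coefficients in $C^1(A)$, such as $-Z_\varepsilon$. Let $\partial$ stand for either $\partial_\varepsilon$ or $ad_A$. By the product rule,

$$\partial(Y^k)=\sum_{j+l=k-1}Y^j(\partial Y)Y^l,$$

and this has norm at most $k\|Y\|^{k-1}\|\partial Y\|$. Hence $\partial$ may be applied term by term to the power series of $e^{tY}$. Using

$$\int_0^t(t-s)^js^l\,ds=\frac{j!\,l!}{(j+l+1)!}\,t^{j+l+1},$$

we obtain Duhamel's formula

$$\partial e^{tY}=\int_0^te^{(t-s)Y}(\partial Y)\,e^{sY}\,ds.\tag{3.3}$$

By subtraction, the product rule and (3.3) also hold for $D=\partial_\varepsilon-ad_A$.
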